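\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Equilibrium Scores by Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bizzotto and Hancart study an expert who summarizes a multidimensional state with a score. Their main result is that, under a common quadratic loss, every equilibrium score is payoff-equivalent to an increasing function of a linear index. I give a one-page proof of this result. Once the induced actions are known to lie on a line, it is enough to let each type of the expert imitate her projection onto that line. The argument uses neither the topology of the set of actions nor full support of the prior. I also give a short proof that equilibrium payoffs stay bounded away from the commitment payoff.
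\end{abstract}

\section{Introduction}

A forecaster may know how much wind, rain and flooding a storm will bring, and still have to announce a single warning level. There are countless ways to turn three numbers into one. Few of them are credible: if the public's response to level four suits the coming storm better than its response to level three, a well-meaning forecaster will announce level four, whatever her formula says.

\citet{BH}, henceforth BH, identify the shape of the credible formulas. In their cheap talk game, the two players share a quadratic loss. The sender's equilibrium strategy must be a \textsl{score}, a real-valued summary that skips no message as the state moves continuously. Their main result (their Proposition 3) is that, up to payoff equivalence, the sender reports a weighted sum of the dimensions of the state, possibly coarsened.

In this paper I give a simpler proof of that result, stated below as Proposition \ref{prop:main}. The proof applies Pythagoras' theorem twice. The first application shows that the receiver's actions lie on a line. The second shows that every type ranks those actions exactly as her projection onto the line does. The projection is itself a type, and the equilibrium already tells that type what to do. If everyone imitates her projection, the resulting strategy is defined at every state, depends only on a linear index, and is incentive compatible. Monotonicity then implies that the outcome is unchanged outside countably many hyperplanes. The full argument is in Appendix \ref{app:main}; the only other result of this paper that it needs is the three-line Lemma \ref{lem:ivp}.

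I also revisit two other results of BH. Proposition \ref{prop:gap} is their finding that commitment has value, for their whole class of convex losses. Corollary \ref{cor:bound} gives an explicit bound on equilibrium payoffs under quadratic loss, and recovers their best equilibrium score for a normal state.

\subsection{Related Literature}

The closest work is the proof in BH, the only one I know of for a state of arbitrary dimension. It rests on six lemmas. One concerns preferences along segments, and one shows that the set of actions is collinear and closed. The other four describe the set of types inducing each action, separately for isolated actions and for limit points. They draw on the fact that convex sets have null boundaries \citep{Lang} and on the fact that, under full support, the mean of an open convex set lies inside it. BH then define the coarsening on a dense subset of $\R$, extend it by taking suprema, and recover incentive compatibility at the remaining states by a limiting argument.

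The projection replaces all of this except collinearity. In particular, I never describe the set of types inducing an action, and discrete, continuous and hybrid scores need no separate treatment. The parts I retain should be credited to BH. It is their idea to prove collinearity with a path that avoids the middle message; I only supply an explicit path. Their proof also adds two incentive constraints to get monotonicity, uses iterated expectations for the receiver, and contains the argument for Lemma \ref{lem:ivp}. In Proposition \ref{prop:gap}, the triangle and the rounding of a continuous function are theirs too.

The other tools are familiar. \citet{JMR} describe common-interest signaling through nearest-point (Voronoi) partitions. The receiver's optimality condition is what \citet{TF} call self-consistency, and projecting onto the span of a set of self-consistent points is a standard device in that literature; see \citet{TLF}. The inequality behind Corollary \ref{cor:bound} is the classical optimality of the first principal component. Finally, \citet{LR} allow messages of several dimensions and players with different priorities. They assume that the receiver's strategy is linear, whereas here linearity is a conclusion.

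\section{Model}

\subsection{Setting}

The model is that of BH.

\paragraph{Players, States and Strategies.}
A sender observes a state, or type, $\theta\in\Theta=\R^n$, where $n\geq 2$. The prior has a density, full support, finite variance and mean zero. The sender chooses a costless message $m$, and a receiver responds with an action $\alpha(m)\in\R^n$. Strategies are Borel measurable.

\paragraph{Payoffs.}
Fix a symmetric positive definite matrix $\Phi$, and write
\[
\langle x,y\rangle:=x^\top\Phi y,\qquad |x|:=\langle x,x\rangle^{1/2}.
\]
Except in Proposition \ref{prop:gap}, both players obtain $u(a,\theta)=-|a-\theta|^2$. Distances and right angles always refer to this inner product.

\paragraph{Equilibrium Selection.}
A function $s:\Theta\to\R$ has the \textsl{Intermediate Value Property} (IVP) if, whenever $s(\theta')<s(\theta)$, it takes every value in $[s(\theta'),s(\theta)]\cap s(\Theta)$ on every continuous path from $\theta'$ to $\theta$. A \textsl{score} is a non-constant measurable function with the IVP.

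\begin{definition}
A score $s$ is an equilibrium score if some receiver strategy $\alpha$ satisfies, for all $m\in s(\Theta)$,
\begin{align}
&u(\alpha(s(\theta)),\theta)\geq u(\alpha(m),\theta)\quad\text{for all }\theta\in\Theta,\tag{S-IC}\label{IC}\\
&\alpha(m)\in\arg\max_{a\in\R^n}\E[u(a,\theta)\mid s(\theta)=m].\tag{R-BR}\label{BR}
\end{align}
\end{definition}

As in BH, the beliefs in \eqref{BR} come from some regular conditional distribution of $\theta$ given $s(\theta)$, and the receiver treats an unused message like one of the used ones. Under quadratic loss, \eqref{BR} says that $\alpha(m)$ is the posterior mean. The \textsl{induced actions} are the elements of $\alpha(s(\Theta))$. Two equilibrium scores are \textsl{payoff-equivalent} if they yield the same expected payoff.

\subsection{Discussion of Scores}

A score need not be continuous or monotone, and it may take finitely or infinitely many values. All the scores constructed below are of one kind. Throughout, ``increasing'' means weakly increasing.

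\begin{lemma}\label{lem:ivp}
If $g:\Theta\to\R$ is continuous and $h:\R\to\R$ is increasing, then $h\circ g$ is either constant or a score.
\end{lemma}

\begin{proof}
Both functions are Borel. In the IVP, the two extreme values are taken at the ends of the path. If $h(g(\theta'))<h(x)<h(g(\theta))$, then $g(\theta')<x<g(\theta)$, so $g$ equals $x$ somewhere on the path, and there $h\circ g$ equals $h(x)$.
\end{proof}

\section{Illustration in a Two-Dimensional Setting}\label{sec:ill}

Two examples show the two halves of the argument. Let $n=2$, $\Phi=I$, $\theta\sim N(0,I)$ and $k:=\sqrt{2/\pi}$.

Suppose first that the sender names the quadrant containing the state. The receiver's four actions are $(\pm k,\pm k)$, and neither player wants to deviate. Try to number the quadrants so that the northeast one lies between the northwest and the southeast ones. The path from $(-k,k)$ to $(-k,-k)$ to $(k,-k)$ then skips a message, so the IVP fails. A similar two-segment detour exists for any three actions that are not collinear, however they are numbered.

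Suppose next that the sender reports the sign of $\theta_1$, and when $\theta_1=0$ reports ``positive'' if and only if $\theta_2>0$. This is an equilibrium score with actions $(\pm k,0)$. Because of the tie-breaking rule, it is not a function of $\theta_1$ alone. Now let each type $(\theta_1,\theta_2)$ do what type $(\theta_1,0)$ does. The new strategy is a step function of $\theta_1$, and it departs from the old one only on the line $\theta_1=0$, where the step occurs.

\section{Analysis}

Section \ref{sec:gap} compares equilibrium with commitment. Section \ref{sec:main} contains the main result and can be read on its own. Section \ref{sec:normal} draws a consequence for welfare.

\subsection{Equilibrium Properties}\label{sec:gap}

The \textsl{commitment payoff} $v^*$ is the supremum of expected payoffs over all scores when only \eqref{BR} is imposed. The following is Proposition 2 of BH.

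\begin{proposition}\label{prop:gap}
Let $u(a,\theta)=-c(a-\theta)$, where $c:\R^n\to\R$ is convex, $c(0)=0$, $c(x)>0$ for $x\neq0$, and $\E[c(\pm2\theta)]<\infty$. Then $v^*=0$, while the supremum of equilibrium payoffs is strictly negative.
\end{proposition}

Under commitment the IVP costs nothing, because any rule with finitely many messages is an almost sure limit of rounded continuous functions. This observation takes the place of the quantile grids, transition windows and martingale argument in BH. In equilibrium, a small expected loss would make actions close to states uniformly on a triangle. This is impossible, since the IVP pools some vertex with a point on the opposite side.

\subsection{Equilibrium Scores}\label{sec:main}

I now return to quadratic loss and to Proposition 3 of BH.

\begin{proposition}\label{prop:main}
Let $s$ be an equilibrium score that induces at least two actions. There are $\beta\in\R^n\setminus\{0\}$ and an increasing $h:\R\to\R$ such that
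\[
\hat s(\theta)=h(\beta^\top\theta)
\]
is an equilibrium score with receiver strategy $\hat\alpha(m)=m\,\Phi^{-1}\beta$ for $m\in\hat s(\Theta)$. The two scores lead to the same action almost surely, and so are payoff-equivalent.

If $s$ induces a single action, the same holds with $h\equiv0$, except that $\hat s$ is then constant.
\end{proposition}

BH allow an intercept $b$ in $\hat\alpha$; the statement shows that $b=0$ will do. The single-action case is listed separately only because scores are non-constant by definition, and in that case a constant $h$ cannot be avoided.\footnote{BH set babbling aside by asking for two distinct posteriors, which should be read as two distinct posterior means. For instance, if $\theta\sim N(0,I)$, then $s(\theta)=|\theta|$ is an equilibrium score whose only action is $0$. A non-constant equilibrium score with $\hat\alpha(m)=b+m\Phi^{-1}\beta$ induces some action $a\neq0$. By \eqref{IC}, all types near $a$ then induce nonzero actions, so the payoff $\E|\hat\alpha(\hat s(\theta))|^2-\E|\theta|^2$ exceeds that of $s$.}

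The function $h$ has an explicit formula. If $v$ is a unit vector spanning the line of actions, then
\[
\beta=\Phi v\qquad\text{and}\qquad h(x)=\beta^\top\alpha(s(xv)).
\]
In words, $h(x)$ is the position on the line of the action that type $xv$ induces in the original equilibrium. The formula works because, for any unit vector $v$ and $\beta=\Phi v$,
\begin{equation}\label{eq:pyth}
|\theta-mv|^2=\bigl[\,|\theta|^2-(\beta^\top\theta)^2\,\bigr]+(\beta^\top\theta-m)^2\qquad\text{for all }m\in\R.
\end{equation}
The bracket is the squared distance from $\theta$ to the line, which the sender cannot affect. The remaining term is the loss of her projection, type $(\beta^\top\theta)v$.

The proof does not use full support, and it uses the density only to give each hyperplane probability zero. Proposition \ref{prop:main} therefore holds for every mean-zero, finite-variance prior on $\Theta=\R^n$ with the latter property.

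\subsection{Normally Distributed State}\label{sec:normal}

Let $\Sigma$ be the covariance matrix of $\theta$, and let $\lambda_1\geq\dots\geq\lambda_n>0$ be the eigenvalues of $\Phi^{1/2}\Sigma\Phi^{1/2}$.

\begin{corollary}\label{cor:bound}
Every equilibrium score yields a payoff of at most $-(\lambda_2+\dots+\lambda_n)$. If $\theta\sim N(0,\Sigma)$, a linear equilibrium score attains this bound.
\end{corollary}

Hence, as BH show in their Corollary 1, a linear score is a best equilibrium score when the state is normal. The bound also shows that no other prior with the same covariance matrix admits a better equilibrium score.

\section{Conclusion}

The linear structure of equilibrium scores has two separate sources. The IVP, together with the sender's incentives, confines the receiver's actions to a line. Quadratic loss then makes the types on that line representative of all the others. Since those types already play optimally in the original equilibrium, the coarsened linear score can be read directly from their behavior.

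\newpage
\appendix

\section{Proof of Proposition \ref{prop:gap}}

Being convex and finite, $c$ is continuous. For $|x|\geq\delta>0$, convexity gives $c(x)\geq(|x|/\delta)\min_{|y|=\delta}c(y)$, and the minimum is positive. So $c(x)\to\infty$ as $|x|\to\infty$, and $c(x_k)\to0$ if and only if $x_k\to0$. Also, $c(a-\theta)\leq\frac12c(2a)+\frac12c(-2\theta)$ is integrable for each $a$.

\paragraph{Commitment.}
Fix $\varepsilon>0$ and a dense sequence of distinct points $a_1,a_2,\dots$ in $\R^n$. As $N\to\infty$, $\min_{j\leq N}c(a_j-\theta)$ decreases to $0$ for every $\theta$. By dominated convergence, its expectation is below $\varepsilon$ for some $N\geq2$. Let $J(\theta)\in\{1,\dots,N\}$ be the least minimizing index.

Under a Borel probability measure on $\R^n$, every bounded measurable function is an almost sure limit of continuous functions \citep[Theorems 3.12 and 3.14]{Rudin}. Take continuous $g_k\to J$ almost surely, and let $s_k$ be $g_k$ rounded to the nearest element of $\{1,\dots,N\}$, with ties rounded down. For almost every $\theta$, we have $s_k(\theta)=J(\theta)$ for all large $k$. Since $J=j$ near $a_j$, it takes each of its values with positive probability. So for large $k$ the function $s_k$ is non-constant, and is a score by Lemma \ref{lem:ivp}. Dominated convergence, with bound $\sum_{j\leq N}c(a_j-\theta)$, gives
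\[
\E[c(a_{s_k(\theta)}-\theta)]\to\E[c(a_{J(\theta)}-\theta)]<\varepsilon .
\]
The receiver has a best reply to $s_k$. Indeed, after a message of positive probability, his expected loss is finite and convex in $a$, and tends to infinity with $|a|$ by Fatou's lemma; after any other message, give him a point belief. The best reply does at least as well as $j\mapsto a_j$, so $v^*>-\varepsilon$. Payoffs are never positive, hence $v^*=0$.

\paragraph{Equilibrium.}
Suppose that equilibria $(s_k,\alpha_k)$ have expected losses tending to $0$, and put $p_k:=\alpha_k\circ s_k$. Along a subsequence, $c(p_k(y)-y)\to0$ for almost every $y$. By full support, $p_k(y)\to y$ on a dense set $D$. If $\theta^k\to\theta$ and $y\in D$, then \eqref{IC} gives
\[
c(p_k(\theta^k)-\theta^k)\leq c(p_k(y)-\theta^k)\to c(y-\theta).
\]
Taking $y$ arbitrarily close to $\theta$ shows that $\theta^k\to\theta$ implies $p_k(\theta^k)\to\theta$.

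Fix a non-degenerate triangle. For each $k$, a vertex with the median value of $s_k$ sends the same message as some $\theta^k$ on the opposite side. This is trivial if two vertices tie, and follows from the IVP otherwise. Along a further subsequence, that vertex is a fixed point $w$, and $\theta^k$ converges to some $\theta$ on the opposite side. Then $w=\lim p_k(w)=\lim p_k(\theta^k)=\theta$, a contradiction.\qed

\section{Proof of Proposition \ref{prop:main}}\label{app:main}

Let $p:=\alpha\circ s$ and $A:=p(\Theta)$. By \eqref{IC}, $p(\theta)$ is a point of $A$ nearest to $\theta$. In particular $p(a)=a$ for $a\in A$, so distinct points of $A$, viewed as types, send distinct messages.

\paragraph{Step 1: the actions lie on a line.}
Suppose that $a_1,a_2,a_3\in A$ are not collinear, and label them so that $s(a_1)<s(a_2)<s(a_3)$. As $a_1-a_2$ and $a_3-a_2$ are linearly independent, the two linear equations
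\[
\langle z-a_i,\,a_i-a_2\rangle=0,\qquad i=1,3,
\]
have a common solution $z$. For $i=1,3$, every $\theta$ on the segment from $a_i$ to $z$ satisfies
\[
|\theta-a_2|^2=|\theta-a_i|^2+|a_i-a_2|^2>|\theta-a_i|^2 .
\]
So no type on the path $a_1\to z\to a_3$ induces $a_2$, and thus none sends $s(a_2)$. This contradicts the IVP.

Hence $A$ lies on a line, which must contain $\E[p(\theta)]=\E[\theta]=0$ by \eqref{BR}. Let $v$ span this line, with $|v|=1$, and put $\beta:=\Phi v$, so that $\beta^\top v=1$. Write $p(\theta)=t(\theta)v$, and let $T:=t(\Theta)\subseteq\R$.

\paragraph{Step 2: almost every type acts like her projection.}
By \eqref{eq:pyth} and \eqref{IC}, $t(\theta)$ is a point of $T$ nearest to $\beta^\top\theta$. Define
\[
h(x):=t(xv),\qquad \hat s(\theta):=h(\beta^\top\theta).
\]
Then $h(x)$ is a point of $T$ nearest to $x$. In particular $h(m)=m$ for $m\in T$, and $\hat s(\Theta)=T$.

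If $m,m'\in T$ are nearest to $x,x'$ respectively, then adding $(x-m)^2\leq(x-m')^2$ to $(x'-m')^2\leq(x'-m)^2$ gives $(x'-x)(m'-m)\geq0$. Therefore $h$ is increasing, and
\[
h(x)\leq t(\theta)\leq h(x')\qquad\text{whenever }x<\beta^\top\theta<x'.
\]
It follows that $t(\theta)=\hat s(\theta)$ whenever $h$ is continuous at $\beta^\top\theta$. An increasing function has at most countably many discontinuities, and each hyperplane $\{\theta:\beta^\top\theta=x\}$ has probability zero. So $\hat s=t$ almost surely.

\paragraph{Step 3: $\hat s$ is an equilibrium score.}
Let $\hat\alpha(m):=mv=m\Phi^{-1}\beta$ for $m\in T$. By Step 2, $\hat\alpha\circ\hat s=p$ almost surely, so payoffs are unchanged. Condition \eqref{IC} holds at every state by \eqref{eq:pyth}, since $\hat s(\theta)$ is a point of $T$ nearest to $\beta^\top\theta$.

For the receiver, $t=\beta^\top(\alpha\circ s)$ is a measurable function of $s$, and $\E[\theta\mid s]=p=tv$. Iterated expectations give $\E[\theta\mid t]=tv$, and thus $\E[\theta\mid\hat s]=\hat sv$ almost surely. This is \eqref{BR} outside a null set of messages. After a message $m\in T$ in that null set, let the receiver believe that the state is $mv$, a type that does send $m$. The beliefs remain a regular conditional distribution, and \eqref{BR} now holds for every $m\in T$.

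Finally, if $A$ has at least two points, so does $\hat s(\Theta)=T$, and $\hat s$ is a score by Lemma \ref{lem:ivp}. Otherwise $A=\{\E[p(\theta)]\}=\{0\}$ and $h\equiv0$.\qed

\section{Proof of Corollary \ref{cor:bound}}

Given an equilibrium score, take $v$ and $\beta$ from Step 1 of Appendix \ref{app:main}. Put $w:=\Phi^{1/2}v$ and $M:=\Phi^{1/2}\Sigma\Phi^{1/2}$, so that $w^\top w=1$. By \eqref{eq:pyth}, the expected loss is at least
\[
\E|\theta|^2-\E[(\beta^\top\theta)^2]=\operatorname{tr}M-w^\top Mw\geq\lambda_2+\dots+\lambda_n .
\]

Now let $\theta\sim N(0,\Sigma)$. Choose $w$ with $w^\top w=1$ and $Mw=\lambda_1w$, and set $v:=\Phi^{-1/2}w$ and $\beta:=\Phi v$. Then $|v|=1$, $\Sigma\beta=\lambda_1v$ and $\beta^\top\Sigma\beta=\lambda_1$. Normality gives
\[
\E[\theta\mid\beta^\top\theta=m]=\frac{\Sigma\beta}{\beta^\top\Sigma\beta}\,m=mv.
\]
So $s(\theta)=\beta^\top\theta$ and $\alpha(m)=mv$ satisfy \eqref{BR}. The last term of \eqref{eq:pyth} vanishes at $m=s(\theta)$. Hence \eqref{IC} holds, and the expected loss is $\operatorname{tr}M-\lambda_1=\lambda_2+\dots+\lambda_n$.\qed

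\end{document}
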